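\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}

\title{\bf Optimal dual quantizers of $1D$ distributions beyond $\log$-concavity:
uniqueness thresholds and a Lloyd like algorithm in $L^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jourdain and Pag\`es proved that a $\log$-concave density $f$ on a compact interval has, at each level, a single critical grid for the $L^r$ dual quantization error. We show that, for every $r\ge1$, it is enough that $f^{-1/\beta}$ be convex with $\beta$ of order $r$, and that this order is optimal. For $r=1$ the exact condition is $\beta\ge4$. For $r=2$ the threshold lies between $19/4$ and $8$. For fine grids and Lipschitz $\log f$ we determine the threshold exactly, for every $r\geq1$. Finally, we extend the dual Lloyd algorithm and its geometric convergence to every $r\ge 1$ and to these larger classes of densities.
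\end{abstract}

\section{Introduction}

Dual quantization, due to Pag\`es and Wilbertz \cite{PW}, is an unbiased way of rounding a random variable. Let $X$ have density $f$ on $[a,b]$, and consider a grid $a=x_1<\dots<x_N=b$ of level $N\ge3$. When $X\in[x_i,x_{i+1}]$, it is replaced by a random endpoint $\widehat X$ of this cell, drawn so that $\E(\widehat X\,|\,X)=X$. For $r\ge1$, the distortion $\E|X-\widehat X|^r$ equals
\[
L_N=\sum_{i=1}^{N-1}H(x_i,x_{i+1}),\qquad H(x,y)=\int_x^yk(\xi-x,y-\xi)f(\xi)\,d\xi,\qquad k(u,v)=\frac{u^rv+uv^r}{u+v}.
\]
A grid is \emph{optimal} if it minimizes $L_N$, and \emph{critical} if the gradient of $L_N$ in $(x_2,\dots,x_{N-1})$ vanishes. If $f>0$ on $(a,b)$, optimal grids exist, consist of $N$ distinct points and are critical \cite{PW,JP}. Our starting point is the following result.

\begin{Theorem}[Jourdain and Pag\`es \cite{JP}]
If $f$ is positive and $\log$-concave on $(a,b)$, then for all $r\ge1$ and $N\ge3$ there is exactly one critical grid.
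\end{Theorem}

For $r=2$, the same paper proves geometric convergence of a Lloyd like iteration. Log-concavity is also the hypothesis of the classical uniqueness theorems for Voronoi quantization \cite{Fl,Tr,Ki}, and of their recent extension to Bregman divergences \cite{BP}. Particular families outside this class have been solved by direct computation, such as power densities \cite[Section 4]{JP} and, in the Voronoi case, Pareto laws \cite{FP}.

A parallel literature concerns splines with free knots, since for $r=2$ the distortion is twice the $L^1$ error of the linear interpolation of a function $\varphi$ with $\varphi''=f$. Barrow, Chui, Smith and Ward \cite{BCSW} proved uniqueness of best broken line approximations of a smooth $\varphi$ with $\varphi''>0$, provided that $\log\varphi''$ is concave or that the number of knots is large; see also \cite{Ch,GW}. We know of no general shape condition weaker than $\log$-concavity under which uniqueness has been proved at all levels.

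We look for one in Borell's scale \cite{Bo}. For $\beta>1$, let $\C_\beta$ be the set of positive integrable functions $f$ on a bounded interval $(a,b)$ such that
\[
V=f^{-1/\beta}\quad\text{is convex.}
\]
These are the $(-1/\beta)$-concave densities; their total mass plays no role. The class $\C_\beta$ grows as $\beta$ decreases, and it contains all $\log$-concave densities. It also contains the truncations of the Student density with $\beta-1$ degrees of freedom and of $(1+|\xi|)^{-\beta}$. Every $f\in\C_\beta$ extends continuously to $[a,b]$, because integrability prevents $V$ from tending to $0$ at an endpoint.

Let $\beta^\star(r)$ be the exponent above which uniqueness holds throughout $\C_\beta$, at all levels. Our main result, Theorem~\ref{thm:main}, gives
\[
\beta^\star(1)=4,\qquad \tfrac{19}4\le\beta^\star(2)\le8,\qquad 2r\le\beta^\star(r)\le144\,r\quad(r\ge1).
\]
The threshold is the same for critical grids and for optimal grids. We do not determine its exact value for $r>1$, and the constant $144$ is not optimized. For fine grids, Theorem~\ref{thm:fine} gives the exact threshold for every $r\geq 1$, namely
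\begin{equation}\label{eq:flat}
\beta^\flat(r)=\frac{2r}{2-(r+2)M_r},\qquad M_r=\max_{[0,1]}\varpi_r,\qquad \varpi_r(z)=z^r(1-z)+z(1-z)^r .
\end{equation}
Thus $\beta^\flat(1)=\beta^\flat(2)=4$ and $\beta^\flat(3)=48/11$. Section~\ref{sec:counter} contains the counter-examples, and Section~\ref{sec:lloyd} the Lloyd like algorithm.

As in \cite{JP}, we prove that the Hessian is positive definite at every critical grid. In place of diagonal dominance we use an inequality for a $2\times2$ matrix attached to each cell. The shooting and Riccati arguments are standard for twist maps, and for $r=2$ critical grids are orbits of the symplectic billiard of \cite{AT} in the graph of $\varphi$. The comparison of integrals by sign changes is also classical \cite{KN}.

\section{Uniqueness of $L^r$-dual quantizers at every level}

Say that $U(r,\beta)$ holds if every $f\in\C_\beta$ has exactly one critical grid at each level $N\ge3$. Set $\beta^\star(r)=\inf\{\beta>1:U(r,\beta)\text{ holds}\}$.

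\begin{Theorem}[Uniqueness of critical grids]\label{thm:main}
$(a)$ Let $f\in\C_\beta$, and assume one of the following:
\[
\text{\rm(i)}\ r\ge1,\ \beta\ge144\,r;\qquad \text{\rm(ii)}\ r=1,\ \beta\ge4;\qquad \text{\rm(iii)}\ r=2,\ \beta\ge8 .
\]
Then at each level there is exactly one critical grid, and $\nabla^2L_N$ is positive definite there.

\noindent$(b)$ For all $r\ge1$, $\beta^\star(r)\ge\max(2r,\beta^\flat(r))$. Moreover $\beta^\star(2)\ge19/4$.
\end{Theorem}

\begin{Corollary}[Uniqueness of optimal grids]\label{cor:main}
Under {\rm(i)}, {\rm(ii)} or {\rm(iii)}, the optimal grid is unique at each level. If $1<\beta<\beta^\star(r)$, some $f\in\C_\beta$ has two optimal grids at some level.
\end{Corollary}

Part $(a)$ is proved in this section and part $(b)$ in Section~\ref{sec:counter}. The corollary follows from part $(a)$ and Lemma~\ref{lem:shoot}$(b)$, since $\C_\beta$ is stable under restriction.

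\subsection{The master equation}

Write $k=k^++k^-$, with $k^+(u,v)=uv^r/(u+v)$ and $k^-(u,v)=k^+(v,u)$. At the point $(\xi,1-\xi)$,
\begin{equation}\label{eq:kplus}
\begin{gathered}
k^+_u=(1-\xi)^{r+1},\qquad k^+_v=\xi(1-\xi)^{r-1}(r-1+\xi),\qquad k^+_{uv}=(1-\xi)^r(r-1+2\xi),\\
k^+_{uu}=-2k^+_u,\qquad k^+_{vv}\ge-2k_v^+ .
\end{gathered}
\end{equation}
The last inequality holds because $(u+v)^2k_v^+$ is nondecreasing in $v$. All second derivatives are integrable in $\xi$. For continuous $f$, the function $H$ is $C^2$ on $\{x<y\}$, and
\begin{gather*}
Q:=-H_x=\int_x^yk_uf>0,\qquad P:=H_y=\int_x^yk_vf>0,\qquad m:=-H_{xy}=\int_x^yk_{uv}f>0,\\
H_{xx}=k_u(0,y-x)f(x)+\int_x^yk_{uu}f,\qquad H_{yy}=k_v(y-x,0)f(y)+\int_x^yk_{vv}f .
\end{gather*}
A grid is critical if and only if it solves the master equation
\begin{equation}\label{eq:master}
P(x_{i-1},x_i)=Q(x_i,x_{i+1})=:p_i,\qquad 2\le i\le N-1.
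\end{equation}

Put $\gamma_r=2/(r+2)$. For $f\equiv1$ on a cell of length $h$,
\begin{equation}\label{eq:const}
P=Q=\gamma_rh^r,\qquad m=H_{xx}=H_{yy}=r\gamma_rh^{r-1}.
\end{equation}
Since $\varpi_r'=k_u-k_v$ and $\int_0^1\varpi_r=\gamma_r/(r+1)$, we have $\gamma_r/(r+1)<M_r<\gamma_r$. Hence $r+1<\beta^\flat(r)<\infty$.

\begin{Lemma}[Shooting]\label{lem:shoot}
Let $f$ be continuous on $[a,b]$ and positive on $(a,b)$.

\noindent$(a)$ If $\nabla^2L_N$ is positive definite at each critical grid of level $N$, there is only one such grid.

\noindent$(b)$ If the optimal grid is unique on every subinterval and at every level, then every critical grid is optimal.
\end{Lemma}

\begin{proof}
Extend $f$ by $f(b)+\xi-b$ for $\xi>b$. Then $Q(x,\cdot)$ increases from $0$ to $\infty$, with derivative $m>0$. So \eqref{eq:master}, started from $X_1=a$ and $X_2=s>a$, defines $C^1$ functions $X_i(s)$. The critical grids correspond to the solutions of $X_N(s)=b$.

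$(a)$ Differentiating \eqref{eq:master} gives the three-term recursion for the leading minors of the tridiagonal matrix $\nabla^2L_N$. Therefore
\[
X_N'(s)=\det\nabla^2L_N\Big/\prod_{i=2}^{N-1}m(X_i,X_{i+1}).
\]
Thus $X_N'>0$ at each solution of $X_N(s)=b$, and there is at most one solution.

$(b)$ Let $s_N(c)$ be the second point of the optimal grid on $[a,c]$. By uniqueness and compactness, $s_N$ is continuous. It is injective because $X_N(s_N(c))=c$, and $s_N(a+)=a$. So it is an increasing bijection from $(a,b]$ onto $(a,s_N(b)]$.

Let $x$ be optimal and $y$ critical on $[a,b]$. If $y_2\le x_2$, then $y_2=s_N(c)$ for some $c$. Necessarily $c=X_N(y_2)=b$, so $y=x$. By symmetry, $y_{N-1}\ge x_{N-1}$ also implies $y=x$. This settles $N=3$. For $N>3$, argue by induction on $N$, on all subintervals. The grids $x$ and $y$ deprived of their last point are optimal. As $s_{N-1}$ is increasing, $y_2>x_2$ implies $y_{N-1}>x_{N-1}$. So one of the two preceding cases occurs.
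\end{proof}

\subsection{Reduction to one cell}

Let $f\in\C_\beta$ and $\psi=-f'/f=\beta V'/V$. Given $\alpha\in(0,1)$, attach to the cell $[x,y]$ the quantities
\[
A=H_{xx}-\alpha\psi(x+)Q,\qquad B=H_{yy}+\alpha\psi(y-)P,\qquad \Q(z_0,z_1)=Az_0^2-2mz_0z_1+Bz_1^2 .
\]
For smooth $f$, the form $\Q$ is, up to rescaling $z_0$ and $z_1$, the Hessian of $H$ in the coordinate $\int f^\alpha$.

Give the index $i$ to the cell $[x_i,x_{i+1}]$. At a critical grid, the diagonal entry of $\nabla^2L_N$ at $x_i$ is
\[
B_{i-1}+A_i+\alpha p_i\big(\psi(x_i+)-\psi(x_i-)\big)\ge B_{i-1}+A_i .
\]
Consequently
\begin{equation}\label{eq:hess}
z^\top\nabla^2L_N\,z\ \ge\ B_1z_2^2+\sum_{i=2}^{N-2}\Q_i(z_i,z_{i+1})+A_{N-1}z_{N-1}^2 ,
\end{equation}
with equality if $f$ is differentiable at the interior grid points.

\begin{Proposition}[Cell inequality]\label{prop:cell}
Take $\alpha=15/16$, $3/4$ and $2/3$ in cases {\rm(i)}, {\rm(ii)} and {\rm(iii)} respectively. Then $A>0$, $B>0$ and $AB\ge m^2$ on every cell $[x,y]\subset(a,b)$. Moreover $B>0$ when $x=a$, $y<b$, and $A>0$ when $x>a$, $y=b$.
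\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(a)$]
By the proposition, all terms on the right of \eqref{eq:hess} are nonnegative. If they all vanish, then $z_2=0$, and $z_i=0$ implies $z_{i+1}=0$ because $B_i>0$. So the Hessian is positive definite, and Lemma~\ref{lem:shoot}$(a)$ applies.
\end{proof}

\subsection{Identities and estimates on one cell}

An affine change of variable reduces the cell to $[0,1]$, where $V$ is positive and Lipschitz. Subscripts $0$ and $1$ on $V,V',\psi$ and $\lambda=V'/V$ denote values at the endpoints, taken from inside. Put
\[
\omega=\alpha\beta,\qquad \delta=\beta-\omega-r,\qquad \Delta=V_1'-V_0' .
\]
We may define $H,P,Q,m,A,B$ from any of the kernels $k,k^+,k^-$. What follows holds for all three unless stated otherwise. The reflection $\xi\mapsto1-\xi$ exchanges $(k^+,Q,A,\psi_0)$ with $(k^-,P,B,-\psi_1)$.

Let $\nu_0,\nu_1$ be the probability measures with densities $k_uf/Q$ and $k_vf/P$, and let $\E_0,\E_1$ be their expectations. For Lipschitz $w$, integration by parts gives
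\begin{equation}\label{eq:ibp}
H_{xx}w(0)-mw(1)=-\int_0^1k_u(wf)'-\int_0^1\big[k_{uu}(w-w(0))+k_{uv}(w(1)-w)\big]f .
\end{equation}
Euler's relation reads $\xi k_{uu}+(1-\xi)k_{uv}=(r-1)k_u$. Hence, for affine $w$,
\begin{equation}\label{eq:affine}
H_{xx}w(0)-mw(1)=Q\,\E_0[\psi w-rw'].
\end{equation}

Next take $w=V$, for which $(wf)'=-(\beta-1)V'f$. Set
\[
\sigma_0=\frac{V-V_0}\xi,\qquad\sigma_1=\frac{V_1-V}{1-\xi},\qquad\kappa_0=\frac{(1-\xi)k_{uv}}{k_u},\qquad\kappa_1=\frac{\xi k_{uv}}{k_v}.
\]
By convexity, $V_0'\le\sigma_0\le V'\le\sigma_1\le V_1'$. Formula \eqref{eq:ibp} and its reflection give
\begin{equation}\label{eq:R}
\begin{aligned}
R_0&:=\frac{AV_0-mV_1}Q=\E_0\big[(\beta-1)V'-(r-1)\sigma_0-\kappa_0(\sigma_1-\sigma_0)\big]-\omega V_0',\\
R_1&:=\frac{BV_1-mV_0}P=\omega V_1'-\E_1\big[(\beta-1)V'-(r-1)\sigma_1+\kappa_1(\sigma_1-\sigma_0)\big].
\end{aligned}
\end{equation}
Finally let $t_0=AP/(mQ)$ and $t_1=BQ/(mP)$. Then $t_0t_1=AB/m^2$, and
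\begin{equation}\label{eq:det}
V_1(AB-m^2)=mQ\,(R_0+t_0R_1),\qquad V_0(AB-m^2)=mP\,(t_1R_0+R_1).
\end{equation}

In the next two lemmas, $\beta\ge r+3$ and $\delta\ge0$.

\begin{Lemma}[Diagonal terms]\label{lem:diag}
$(a)$ If $\lambda_0\le0$, then $A\ge(\alpha r-2(1-\alpha))Q$.

\noindent$(b)$ If $\lambda_0\ge0$, then $H_{xx}\ge rQ$ and $A\ge\varepsilon H_{xx}+(1-\varepsilon)m$, where $\varepsilon=\delta/(\beta-r)$.

\noindent$(c)$ If $0\le\chi\le1$, $M=\int_0^1\chi f>0$ and $\bar\xi=\int_0^1\xi\chi f/M$, then $f(0)/M\ge1/(2\bar\xi)-\psi_0^-/2$.

\noindent The reflected statements hold for $B$.
\end{Lemma}

\begin{proof}
With $w=1-\xi$, \eqref{eq:affine} gives $H_{xx}/Q=r+\E_0[(1-\xi)\psi]$.

$(a)$ By \eqref{eq:kplus}, $A/Q\ge\alpha|\psi_0|-2$. This suffices if $\lambda_0<-1$, as then $|\psi_0|>r+2$. If $\lambda_0\geq-1$, then $V\ge V_0(1-\xi)$, so $(1-\xi)\psi\ge\psi_0$ and $A/Q\ge r-(1-\alpha)|\psi_0|$. Average the two bounds with weights $1-\alpha$ and $\alpha$.

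$(b)$ Here $\psi\ge0$, so $H_{xx}\ge rQ$. Take $w=1+\lambda_0\xi$ in \eqref{eq:affine}. From $V\le V_0+\xi V'$ and $V'\ge V_0'\ge0$ we get $\lambda w\ge\lambda_0$. Thus $H_{xx}-m\ge(\beta-r)\lambda_0Q$. Insert this in $A=H_{xx}-\omega\lambda_0Q$.

$(c)$ Convexity and Bernoulli's inequality give $f(0)\ge f(\xi)(1+\lambda_0\xi)_+^\beta\ge\chi f(\xi)(1-\psi_0^-\xi)$. Multiply by $(2\bar\xi-\xi)_+$ and integrate. Since $\xi(2\bar\xi-\xi)_+\le\bar\xi^2$, we obtain $2\bar\xi^2f(0)\ge M(\bar\xi-\psi_0^-\bar\xi^2)$.
\end{proof}

\begin{Lemma}[Overlap of $\nu_0$ and $\nu_1$]\label{lem:overlap}
For $t>0$, both
\[
\E_0[V'-V_0']+t\,\E_1[V_1'-V']\qquad\text{and}\qquad t\,\E_0[V'-V_0']+\E_1[V_1'-V']
\]
are at least $\Delta\,t/(1+\sqrt t)^2$ for the kernel $k^+$. For $r=2$ and the kernel $k=uv$, they are at least $\Delta\,t/(1+t)$.
\end{Lemma}

\begin{proof}
Let $n=2$ in the first case and $n=1$ in the second. We have
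\[
\E_0[V'-V_0']=\int\nu_0((c,1))\,dV'(c),\qquad \E_1[V_1'-V']=\int\nu_1((0,c))\,dV'(c),
\]
and $\min_{0\le y\le1}\big(y^{n+1}+t(1-y)^{n+1}\big)=t/(1+t^{1/n})^n$. So it suffices to prove
\begin{equation}\label{eq:overlap}
\nu_0((c,1))^{1/(n+1)}+\nu_1((0,c))^{1/(n+1)}\ge1 .
\end{equation}

In the variable $\eta=\xi/(1-\xi)$, the density of $\nu_0$ is proportional to $g=W^{-n-2}$, where $W(\eta)=(1+\eta)\Phi(\eta/(1+\eta))$. Here $\Phi=((1-\xi)^{r-1}f)^{-1/4}$ in the first case and $\Phi=f^{-1/3}$ in the second. The function $\Phi$ is convex. In the first case this is because $\Phi=(V^{1+s}(1-\xi)^{-s})^{(\beta-r+1)/4}$ with $s=(r-1)/(\beta-r+1)$, and $(X,Y)\mapsto X^{1+s}Y^{-s}$ is convex and increasing in $X$. So $W$ is convex.

The ratio $k_v/k_u$ is $(r-1)\eta+r\eta^2$ in the first case and $\eta$ in the second. Its quotient by $\eta^n$ is nonincreasing. With $d=c/(1-c)$, it follows that
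\[
\nu_1((0,c))\ge\int_0^d\eta^ng\Big/\int_0^\infty\eta^ng .
\]
Choose $l=l_0+l_1\eta$, with $l_0,l_1>0$, such that $\tilde g=l^{-n-2}$ has the same integral as $g$ on $(0,d)$ and on $(d,\infty)$. The set $\{g>\tilde g\}=\{W<l\}$ is an interval. If it misses one of these two intervals, then $W=l$ on that interval, hence $W\ge l$ everywhere by convexity, hence $W=l$. Otherwise it contains $d$. In both cases
\[
\int_0^d\eta^n(g-\tilde g)\ge0\ge\int_d^\infty\eta^n(g-\tilde g).
\]
Therefore $\nu_1((0,c))\ge(l_1d/l(d))^{n+1}$, whereas $\nu_0((c,1))=(l_0/l(d))^{n+1}$. This proves \eqref{eq:overlap}.
\end{proof}

\subsection{Proof of the cell inequality}

As the classes are nested, we may take $\beta=144r$, $4$ and $8$ in the three cases. Then $\delta\ge0$ and $\alpha r>2(1-\alpha)$. Lemma~\ref{lem:diag}$(a,b)$ gives $A,B>0$. On a general cell it gives
\[
B\ge\min\big\{(1-\varepsilon)m,\ (\alpha r-2(1-\alpha))P/(y-x)\big\},
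\]
which remains valid as $x\downarrow a$. The same applies to $A$ as $y\uparrow b$. It remains to prove $AB\ge m^2$.

The form $\Q$ depends on $f$ and $\alpha$, but not on $\beta$. We are therefore free to define $V$ with a smaller exponent on some cells, and we shall do so to make $\delta$ vanish.

\paragraph{Case (i): general $r$.}
The form $\Q$ is additive in the kernel, so by reflection it suffices to treat $k^+$. Write $\bar\kappa_j=\E_j\kappa_j$ and $\bar\eta=\E_0[\xi/(1-\xi)]\ge\E_0\xi$. By \eqref{eq:kplus}, $\kappa_0=r-1+2\xi$ and $\kappa_1\le2(1-\xi)$. Also $\E_1\xi\ge\E_0\xi$, since $k_v/k_u$ increases. Hence
\begin{equation}\label{eq:kappa}
\bar\kappa_0+\bar\kappa_1\le r+1\le 2r,\qquad\bar\kappa_0\le r-1+2\bar\eta,\qquad\bar\kappa_1\le\min(2,m/P).
\end{equation}
By \eqref{eq:kplus} and Jensen's inequality,
\begin{equation}\label{eq:mP}
\frac mQ=r-1+(r+1)\bar\eta,\qquad\frac PQ\ge\bar\eta(r-1+r\bar\eta),\qquad\text{so that}\quad\frac mP\le\frac{r+1}{r\bar\eta}.
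\end{equation}
Formulas \eqref{eq:R} imply
\begin{equation}\label{eq:Rlow}
\begin{aligned}
R_0&\ge\delta V_0'+(\beta-r)\E_0[V'-V_0']-\bar\kappa_0\Delta,\\
R_1&\ge-\delta V_1'+(\beta-r)\E_1[V_1'-V']-\bar\kappa_1\Delta .
\end{aligned}
\end{equation}
We use two sets of parameters, both with $\alpha=15/16$:
\[
\text{(I)}\quad\beta=144r,\ \ \delta=8r,\ \ \theta=\tfrac8{143};\qquad\qquad\text{(II)}\quad\beta=16r,\ \ \delta=0,\ \ \theta=\tfrac{13}{16}.
\]
In (I), $\theta=\varepsilon$. In (II), $\theta r\le\alpha r-2(1-\alpha)$. Suppose that $AB<m^2$. Then $t_0<1$ or $t_1<1$.

\smallskip
\emph{Assume that $t=t_0<1$.} Use (I) if $\lambda_0\ge0$ and (II) otherwise, so that $\delta V_0'\ge0$. Put $X=\bar\kappa_0/t$. By \eqref{eq:Rlow} and Lemma~\ref{lem:overlap},
\begin{equation}\label{eq:key}
R_0+tR_1\ge t\Delta\Big[\frac{\beta-r}{(1+\sqrt t)^2}-X-\bar\kappa_1-\delta\Big].
\end{equation}
We have $(1+\sqrt t)^2\le\min(4,\frac43+4t)$. In view of \eqref{eq:kappa}, the bracket is nonnegative as soon as
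\begin{equation}\label{eq:num}
\beta-r\ge\tfrac43X+8r+4\delta .
\end{equation}
For this kernel $H_{xx}=f(0)-2Q$. Lemma~\ref{lem:diag}, with $\chi=k_u$ in $(c)$, therefore gives $A/Q\ge\theta Z$, where $Z=\max(r,\frac1{2\bar\eta}-2)$. Using \eqref{eq:kappa}, \eqref{eq:mP} and $1/\bar\eta\le2Z+4$, we get
\[
X=\bar\kappa_0\frac mP\frac QA\le\frac{r+1}{r\theta}\cdot\frac{(r-1)(2Z+4)+2}{Z}\le\frac r\theta\Big(2+\frac4r-\frac2{r^3}\Big)\le\frac{4.2\,r}\theta .
\]
So \eqref{eq:num} follows from $143\ge100.1+8+32$ in (I), and from $15\ge6.9+8$ in (II). Thus $R_0+t_0R_1\ge0$, which contradicts \eqref{eq:det}.

\smallskip
\emph{Assume that $t=t_1<1$.} Use (I) if $\lambda_1\le0$ and (II) otherwise, so that $\delta V_1'\le0$. Put $X=\bar\kappa_1/t$. Then \eqref{eq:key} holds with $tR_0+R_1$ on the left and with $\bar\kappa_0$ in place of $\bar\kappa_1$. It is again enough to check \eqref{eq:num}. Lemma~\ref{lem:diag} gives $B/P\ge\theta r$. By \eqref{eq:kappa} and \eqref{eq:mP},
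\[
X=\bar\kappa_1\frac mQ\frac PB\le\frac{2(r-1)+(r+1)^2/r}{\theta r}\le\frac4\theta .
\]
We reach the same contradiction.

\paragraph{Case (ii): $r=1$.}
Use the kernel $k^+=k/2$, with $\beta=4$ and $\omega=3$. Then
\begin{gather*}
Q=\int_0^1(1-\xi)^2f,\qquad P=\int_0^1\xi^2f,\qquad m=2\int_0^1\xi(1-\xi)f,\\
A=Q+D_0,\quad D_0=f(0)-3(1+\lambda_0)Q,\qquad B=P+D_1,\quad D_1=f(1)-3(1-\lambda_1)P .
\end{gather*}

Suppose first that $V$ is affine on $[0,c]$ and on $[c,1]$. Put $p=(1-c)V_0/V(c)$, $q=cV_1/V(c)$ and $S=p+q$. Convexity means $S\ge1$. On $[0,c]$ substitute $s=\xi V_1/V$, which runs over $[0,q]$ and satisfies
\[
(1-\xi)V_0/V=1-(1-p)s/q,\qquad d\xi/V^2=ds/(V_0V_1).
\]
Proceed symmetrically on $[c,1]$. This gives
\begin{gather*}
Q_*:=3V_0^3V_1Q=q(1+p+p^2)+p^3,\qquad P_*:=3V_0V_1^3P=p(1+q+q^2)+q^3,\\
3V_0^2V_1^2m=S^2+2pq(S-1).
\end{gather*}
Since $1+\lambda_0=(1-p)V_1/(qV_0)$, we find $V_0^4D_0=p^3(S-1)/q\ge0$. Likewise $V_1^4D_1=q^3(S-1)/p\ge 0$. Expanding the product,
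\[
P_*Q_*-\big(S^2-pq(S-1)\big)^2=pq(S-1)^2(3S+1)\ge0 .
\]
By the Cauchy--Schwarz inequality,
\[
\sqrt{AB}\ge\sqrt{PQ}+\sqrt{D_0D_1}=\frac{\sqrt{P_*Q_*}+3pq(S-1)}{3V_0^2V_1^2}\ge m .
\]

For general $V$, it suffices to show that $\Q(z_0,z_1)\ge0$ when $z_0,z_1>0$. We have $\Q(z_0,z_1)=\mathcal F(V)$, where
\begin{gather*}
\mathcal F(W)=f(0)z_0^2+f(1)z_1^2+\int_0^1GW^{-4},\\
G=-(2+3\lambda_0)z_0^2(1-\xi)^2-4z_0z_1\xi(1-\xi)+(3\lambda_1-2)z_1^2\xi^2 .
\end{gather*}
Call $W$ \emph{admissible} if it is positive and convex, has at most two affine pieces, equals $V$ at $0$ and $1$, and satisfies $W'(0)\ge V_0'$ and $W'(1)\le V_1'$. For such $W$, the number $\mathcal F(W)$ is at least the value of the form attached to $W$. So it is nonnegative by the first step.

As a function of $\xi/(1-\xi)$, the quotient $G/(1-\xi)^2$ is convex or decreasing. Hence $\{G<0\}\cap(0,1)$ is an interval $(\xi_0,\xi_1)$, which we may assume nonempty. Let $\widetilde V$ be the maximum of the two affine functions that interpolate $V$ at $\{0,\xi_0\}$ and at $\{\xi_1,1\}$, with tangents when two points coincide. Then $\widetilde V\le V$ on $(\xi_0,\xi_1)$ and $\widetilde V\ge V$ elsewhere.

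If $\widetilde V>0$, it is admissible and $\mathcal F(V)\ge\mathcal F(\widetilde V)\ge0$. Otherwise, the minimum of $\widetilde V$ is reached at its corner, where $G<0$. Convex combinations of $\widetilde V$ and the chord of $V$ over $[0,1]$ then provide admissible functions whose minimum tends to $0$. Along them $\mathcal F\to-\infty$, which is impossible.

\paragraph{Case (iii): $r=2$.}
Use the kernel $k=uv$, for which $\kappa_0=\kappa_1=1$. Suppose that $AB<m^2$. By reflection we may assume that $t=t_0<1$. Formulas \eqref{eq:R}, the bounds $\sigma_1\le V_1'$ and $\sigma_0\ge V_0'$, and Lemma~\ref{lem:overlap} give
\[
R_0+tR_1\ge(1-t)\delta V_0'+\Delta\,\Gamma(t),\qquad\Gamma(t)=\frac{(\beta-1)t}{1+t}-1-(1+\delta)t .
\]
The function $\Gamma$ is concave. Moreover $m=\int_0^1f$, $Q\le m$ and $H_{xx}=f(0)$, so
\begin{equation}\label{eq:t}
t\ge(f(0)-\alpha\psi_0m)P/m^2 .
\end{equation}

If $\lambda_0\le0$, take $\beta=6$, so that $\delta=0$. Lemma~\ref{lem:diag}$(c)$ with $\chi=1$ gives $t\ge\frac12$. Since $\Gamma(\frac12)>0$ and $\Gamma(1)>0$, this contradicts \eqref{eq:det}.

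If $\lambda_0>0$, take $\beta=8$, so that $\delta=\frac23$. Now $\Gamma(0.26)>0$ and $\Gamma(1)>0$, so it suffices to prove $t\ge0.26$. We have $f\le f(0)(1+\lambda_0\xi)^{-8}$. For given mass $m$, the first moment $P$ is least when $f$ equals this bound on an interval $[0,\ell]$ and vanishes afterwards. With $y=1/(1+\lambda_0\ell)\in(0,1)$, \eqref{eq:t} yields
\[
t\ge\frac{(5+16y^7)(1-7y^6+6y^7)}{18(1-y^7)^2}=\frac{(5+16y^7)(1+2y+\dots+6y^5)}{18(1+y+\dots+y^6)^2}.
\]
In the last fraction, the numerator minus $0.26$ times the denominator equals
\begin{multline*}
0.32(1+2y+\dots+6y^5)-32.76y^6-12.08y^7\\
+8.6y^8+29.28y^9+49.96y^{10}+70.64y^{11}+91.32y^{12}.
\end{multline*}
Pair the terms of degrees $j$ and $12-j$, for $j=0,1,2,3$. By the arithmetic--geometric mean inequality, their sum is at least $(10+13+13+12)y^6$. This exceeds $32.76y^6+12.08y^7$. Proposition~\ref{prop:cell} is proved.\qed

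\section{The exact threshold for fine grids}

\begin{Theorem}\label{thm:fine}
Let $r\ge1$, and let $\beta^\flat(r)$ be given by \eqref{eq:flat}. Denote by $\C_{\beta,R}$ the set of $f\in\C_\beta$ such that $\log f$ is Lipschitz with constant $R/(b-a)$.

\noindent$(a)$ If $\beta\ge\beta^\flat(r)$ and $R>0$, there is $N_0=N_0(r,R)$ such that every $f\in\C_{\beta,R}$ has exactly one critical grid at each level $N\ge N_0$.

\noindent$(b)$ If $1<\beta<\beta^\flat(r)$, there is $R$ such that, for arbitrarily large $N$, some $f\in\C_{\beta,R}$ has at least two critical grids of level $N$.
\end{Theorem}

Both parts rest on the following expansion, for the kernel $k$.

\begin{Lemma}\label{lem:small}
Let $\beta>r$, $f\in\C_\beta$ and $\alpha=1-r/\beta$. Let $[x,y]$ be a cell of length $h\le1$, and put $\Delta=V'(y-)-V'(x+)$. Then
\[
\Q\big(V(x)w_0,V(y)w_1\big)=mV(x)V(y)(w_1-w_0)^2+e_0w_0^2+e_1w_1^2,
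\]
where $|e_0|+|e_1|=O(h^r\Delta)$ and
\[
e_0+e_1=h^rf(x)V(x)\int_{(x,y)}\Big[(\beta-r)\gamma_r-\beta\varpi_r\Big(\frac{c-x}h\Big)+O(h)\Big]dV'(c).
\]
The constants depend only on $r$, $\beta$ and bounds on $|\log f|$ and $|\psi|$.
\end{Lemma}

\begin{proof}
Rescale the cell to $[0,1]$. This divides $\Q$ by $h^{r-1}$ and multiplies $V'$ by $h$; we compute in the rescaled variable. The identity holds with $e_0=V_0QR_0$ and $e_1=V_1PR_1$. Since $\delta=0$, formulas \eqref{eq:R} express $R_j$ as the $\nu_j$-mean of a function that is $O((1+\kappa_j)\Delta)$. This gives the first estimate.

For the same reason, replacing the weight $f$ by $f(0)$ in the integrals $QR_0$ and $PR_1$, and the prefactor $V_1$ by $V_0$, changes $e_0+e_1$ by $O(h\Delta)$. Apply \eqref{eq:ibp} to the constant density and $w=V$, and use \eqref{eq:const}. After the replacement, $QR_0/f(0)$ and $PR_1/f(0)$ become
\[
\beta\int_0^1k_uV'-\omega\gamma_rV_0'-r\gamma_r(V_1-V_0)\qquad\text{and}\qquad\omega\gamma_rV_1'-\beta\int_0^1k_vV'+r\gamma_r(V_1-V_0).
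\]
Their sum is $\omega\gamma_r\Delta+\beta\int\varpi_r'V'=\int(\omega\gamma_r-\beta\varpi_r)\,dV'$, and $\omega=\beta-r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}$(a)$]
We may assume that $[a,b]=[0,1]$, $f(0)=1$ and $\beta=\beta^\flat(r)$. Then $(\beta-r)\gamma_r=\beta M_r$. The constants below depend only on $r$ and $R$.

Consider a critical grid, and let $h_i=x_{i+1}-x_i$. By \eqref{eq:const}, both $P$ and $Q$ on the $i$th cell lie between $\gamma_rh_i^r\min f$ and $\gamma_rh_i^r\max f$, the extrema being taken over the cell. Hence $|\log(p_{i+1}/p_i)|\le Rh_i$. All the $p_i$ are therefore comparable, and $h_i\asymp h:=1/N$.

Let $z_i=V(x_i)w_i$, with $w_1=w_N=0$, and let $d_i=w_{i+1}-w_i$. We have $m_i\asymp h^{r-1}$ and $\sum\Delta_i\le C$. Lemma~\ref{lem:small} gives
\begin{align*}
\Q_i&\ge ch^{r-1}d_i^2-Ch^{r+1}\Delta_i\|w\|_\infty^2-Ch^r\Delta_i|d_i|\,\|w\|_\infty\\
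&\ge\tfrac c2h^{r-1}d_i^2-C'h^{r+1}\Delta_i\|w\|_\infty^2 .
\end{align*}
Since $\sum d_i^2\ge h\|w\|_\infty^2$, inequality \eqref{eq:hess} shows that
\[
z^\top\nabla^2L_Nz\ge h^r(c/2-C''h)\|w\|_\infty^2 .
\]
For large $N$, Lemma~\ref{lem:shoot}$(a)$ applies.
\end{proof}

\section{Counter-examples}\label{sec:counter}

\subsection{A corner inside a small cell}

We prove Theorem~\ref{thm:fine}$(b)$, which also gives $\beta^\star(r)\ge\beta^\flat(r)$. As the classes are nested, we may assume that $r+1<\beta<\beta^\flat(r)$. Then
\[
\epsilon:=\beta M_r-(\beta-r)\gamma_r>0 .
\]
Let $V(\xi)=1+|\xi|$ and $f=V^{-\beta}$, and let $c$ maximize $\varpi_r$. Fix $T>20r/\epsilon$, and let $h$ be small. Start from the cell $[x_0,x_1]=[-ch,(1-c)h]$. Solve \eqref{eq:master} outwards, on both sides, until $V\ge e^{2T}$. We describe the right side, the left one being symmetric.

For $0<x<y$, the function $H$ is homogeneous of degree $r+1-\beta<0$ in $(1+x,1+y)$. Euler's relation gives $V(y)P\le V(x)Q$. Also $P/f(y)\ge\gamma_r(y-x)^r\ge Q/f(x)$. So $p_iV(x_i)$ decreases and $p_i/f(x_i)$ increases along the construction. It follows that $p_i\asymp h^r$, with constants depending on $T$. Each step is thus solvable, with $h_i\asymp h$.

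We obtain a critical grid for the restriction of $f$ to a subinterval of $[-e^{2T},e^{2T}]$. This restriction belongs to $\C_{\beta,R}$ with $R=2\beta e^{2T}$. The level tends to infinity as $h\to0$.

Test the Hessian on $z_i=V(x_i)w_i$, where
\[
w_i=\min\big\{1,\big(2-T^{-1}\log V(x_i)\big)_+\big\}.
\]
This vector vanishes at both ends, and equality holds in \eqref{eq:hess}. By Lemma~\ref{lem:small}, the central cell contributes $-(2\epsilon+o(1))h^r$. On the other cells $\Delta=0$, so $e_0=e_1=0$. For $i\ge1$ we have
\[
m_i=(r+o(1))\frac{p_i}{h_i},\qquad p_iV(x_i)\le p_1V(x_1)\le 2h^r,\qquad|w_{i+1}-w_i|\le\frac{h_i}{TV(x_i)}.
\]
The right side therefore contributes at most
\[
(2r+o(1))\frac{h^r}{T^2}\sum_{i\ge1}\frac{h_i}{V(x_i)}\le\frac{5rh^r}T .
\]
The total is negative for small $h$. So this critical grid is not optimal, and an optimal grid is a second critical grid.\qed

\subsection{Long cells in the tail}

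\begin{Proposition}\label{prop:tail}
Let $r>1$, and assume $U(r,\beta)$. For $\ell>0$, put
\[
F_\ell=\int_0^\ell(1+\xi)^{-\beta}d\xi,\qquad K_\ell=\int_0^\ell\xi(1+\xi)^{-\beta}d\xi .
\]
Then there is a real number $W$ such that, for all $\ell>0$,
\begin{equation}\label{eq:nec}
W\Big(\frac1{F_\ell}+r-2-W\Big)\ge(r-1)\frac{F_\ell}{K_\ell}.
\end{equation}
\end{Proposition}

\begin{proof}
Under $U(r,\beta)$ every critical grid is optimal, so its Hessian is positive semidefinite.

A \emph{chain} consists of points $x_1<\dots<x_n$, $n\ge2$, and of a positive, strictly increasing, convex function $V$ on $[x_1,x_n]$, such that \eqref{eq:master} holds for $f=V^{-\beta}$. Put $p=P(x_{n-1},x_n)$ and $\lambda=V'(x_n-)/V(x_n)$. Let $\mathcal D$ be the second differential of $\sum_{i<n}H(x_i,x_{i+1})$ in all $n$ variables.

Call $g\in\mathbb R$ \emph{attainable} if, for every $I>0$, there are a chain and a vector $z$ with
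\[
z_1=0,\qquad z_n=1,\qquad\mathcal D(z)\le-g\lambda p,\qquad p\lambda^r\ge If(x_n).
\]
These conditions are invariant under increasing affine changes of variable and under multiplication of $V$ by a constant. Some $g$ is attainable: take the single cell $[0,2]$ with $V=1+\xi+S(\xi-1)_+$, and let $S\to\infty$.

Let $g$ be attainable, and fix $\ell$. Take a chain for a large $I$, normalized so that $x_n=0$ and $V(0)=V'(0-)=1$. Extend $V$ by $1+\xi+S(\xi-\ell)_+$ for $\xi>0$. We add the point $x_{n+1}=y$ defined by $Q(0,y)=p$.

As $S\to\infty$, the density on $(0,\infty)$ tends boundedly to $(1+\xi)^{-\beta}\mathbf 1_{\{\xi\le\ell\}}$. For this truncated density and the cell $[0,y]$, as $y\to\infty$,
\begin{gather*}
Q\sim F_\ell\,y^{r-1},\qquad H_{xx}\sim y^{r-1},\qquad m\sim(r-1)F_\ell\,y^{r-2},\\
P\sim(r-1)K_\ell\,y^{r-2},\qquad yH_{yy}/P\to r-2 .
\end{gather*}
(The kernel $k^-$ only contributes terms of lower order, because $r>1$.) So the equation $Q(0,y)=p$ has a solution for this density, and the solution tends to infinity with $I$.

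For fixed large $I$ and $S\to\infty$, the point $y$ and the five quantities above converge to those of the truncated density. Meanwhile the new value of $\lambda$ tends to $1/(y-\ell)$, and $f(y)\to0$. In particular, the new ratio $p\lambda^r/f(y)$ is as large as we wish.

Testing the Hessian of the extended grid on $(z,0)$ gives $H_{xx}-gQ\ge0$. Letting $S$ and then $I$ tend to infinity, we get $g\le1/F_\ell$. So the supremum $g^*$ of the attainable numbers is finite.

Next use the vector $(sz/y,1)$, where $s\in\mathbb R$. The new value of $\mathcal D$ is at most $(H_{xx}-gQ)s^2/y^2-2ms/y+H_{yy}$. After division by the new value of $\lambda p$, this bound tends, in the same iterated limit, to
\[
\Theta(g,s)=\frac{F_\ell}{K_\ell}\Big[\Big(\frac1{F_\ell}-g\Big)\frac{s^2}{r-1}-2s\Big]+r-2 .
\]
Every number smaller than $-\Theta(g,s)$ is therefore attainable. Hence $\Theta(g^*,s)+g^*\ge0$ for all $s$. The discriminant condition for this polynomial in $s$ is \eqref{eq:nec}, with $W=g^*+r-2$.
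\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(b)$]
Assume $U(r,\beta)$. We already know that $\beta\ge\beta^\flat(r)>r+1$, which settles $r=1$. Let $r>1$. Multiplying \eqref{eq:nec} by $\ell$ and letting $\ell\to0$ gives $W\ge2(r-1)$. Letting $\ell\to\infty$ gives
\[
(W-r+1)(W-\beta+2)\le0 .
\]
Hence $W\le\beta-2$, and $\beta\ge2r$.

For $r=2$, \eqref{eq:nec} forces $K_\ell\ge4F_\ell^3$. Take $\beta=19/4$ and $1+\ell=(10/9)^4$. Then
\[
F_\ell=\frac{1-0.9^{15}}{3.75}=0.21176\ldots,\qquad K_\ell=\frac{1-0.9^{11}}{2.75}-F_\ell=0.03776\ldots,\qquad4F_\ell^3=0.03798\ldots
\]
So $U(2,19/4)$ is false.
\end{proof}

\noindent{\bf Remarks.} $\bullet$ Since $\beta^\star(r)\ge2r$, no single class $\C_\beta$ gives uniqueness for all $r$. Within Borell's scale, $\log$-concavity is thus the weakest hypothesis that does not depend on $r$.

\noindent$\bullet$ For $r=1$ the thresholds $\beta^\star$ and $\beta^\flat$ coincide, and for $r=2$ they differ. We do not know whether the two obstructions of this section determine $\beta^\star(r)$ for $r>1$.

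\section{A Lloyd like algorithm for every $r\ge1$}\label{sec:lloyd}

Assume (i), (ii) or (iii). For $a\le x<y\le b$, let $\tau(x,y)$ be the unique $\xi\in(x,y)$ such that $P(x,\xi)=Q(\xi,y)$. It is the middle point of the optimal grid of level $3$ on $[x,y]$. Set $\tau(x,x)=x$. On the simplex $\mathcal S=\{a\le x_2\le\dots\le x_{N-1}\le b\}$, with $x_1=a$ and $x_N=b$, define
\[
T(x)=\big(\tau(x_{i-1},x_{i+1})\big)_{2\le i\le N-1}.
\]
For $r=2$ this is the map of \cite{JP}. The following result is new for $r\neq2$ even when $f$ is $\log$-concave.

\begin{Theorem}
Assume {\rm(i)}, {\rm(ii)} or {\rm(iii)}, and let $x^\star$ be the optimal grid of level $N$. Then $T$ maps $\mathcal S$ into itself, and there are $C<\infty$ and $\rho<1$ such that
\[
\sup_{x\in\mathcal S}|T^n(x)-x^\star|\le C\rho^n,\qquad n\ge0 .
\]
\end{Theorem}

\begin{proof}
The map $\tau$ is continuous, by uniqueness and compactness. The second derivative of the distortion of level $3$ is positive at $\tau$, and $m>0$. By the implicit function theorem, $\tau$ is increasing in each argument. So $T$ maps $\mathcal S$ into itself and preserves the componentwise order.

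At a fixed point of $T$, an equality $x_i=x_{i+1}$ would propagate to all indices, which is impossible since $a<b$. Fixed points are therefore critical grids, and $x^\star$ is the only one. The iterates of $(a,\dots,a)$ increase and those of $(b,\dots,b)$ decrease, so both sequences converge to $x^\star$. Every other orbit lies between them, and convergence is uniform.

The map $T$ is $C^1$ near $x^\star$. Its Jacobian there is $J=\mathrm{Id}-D^{-1}\nabla^2L_N(x^\star)$, where $D$ is the diagonal part of the Hessian. As the Hessian is positive definite, the eigenvalues of $J$ are real and smaller than $1$. As $J$ has nonnegative entries, its spectral radius is one of its eigenvalues. So this radius is smaller than $1$, and $T$ is a contraction near $x^\star$ for a suitable norm.
\end{proof}

\end{document}
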